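# Magneto-conductivity near the 2D Superconductor-Insulator Transition beyond the Large-$M$ Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the conductivity of the $M$-component Ginzburg-Landau theory in a perpendicular field $H$, with no expansion in $1/M$ and no phenomenological lifetime. In the insulator, an Ohmic bath of any strength $\eta$ gives ${\rm Re}\,\sigma=(4e^2/h)\,\eta^2X(\omega^2+4\pi^2T^2)/6$ at low energies, where $X$ is fixed by the exact static pair susceptibility. To first order in $\eta$, the dc conductivity at any temperature is fixed by the exact pair spectral function. Collisions do not add to $\eta$, and the Bose metal is confined to exponentially small fields. For the physical case $M=1$, we show that $X$ never exceeds its zero-field value and tends to zero at high field. We also show that a field makes the pair susceptibility at the quantum critical point finite. In the magnetically activated regime, the $M=1$ conductivity falls as $T^2H^{-1.962}$ for weak damping. For strong damping we obtain its amplitude in closed form.

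&nbsp;

A perpendicular magnetic field drives thin superconducting films insulating [1], and this transition was first understood through the duality between Cooper pairs and vortices [2]. Many films show instead a resistance that levels off as $T\to0$ over a range of fields [3]. Any bosonic account of these data must say what a field does to the conductivity of pairs that have lost phase coherence.

Dalidovich and Phillips [4] posed this question in the $M$-component Ginzburg-Landau (GL) theory and solved it at $M=\infty$. Let $\Delta$ be the zero-field gap. For $\sqrt H\gg T,\Delta$ they found a magnetically activated (MA) regime, with a gap $m={\cal A}\sqrt H$ and a conductivity

$$
\frac{\sigma}{\sigma_Q}=\frac{\tilde\eta}{T}e^{-{\cal A}\sqrt H/T}+\frac{2\pi}{3}J\left(\frac{\tilde\eta T}{H}\right)^2 .\tag{1}
$$

Here $\sigma_Q=4e^2/h$, $J$ is a number, and $\tilde\eta=\eta+1/\tau$ adds an estimated collision rate to the Ohmic damping. They concluded that $\sigma$ decreases with field instead of saturating [5], and that the Bose metal [6] survives in the quantum disordered (QD) regime $\sqrt H\ll\Delta$. Kinetic theory [7] and hydrodynamics [8] have since described the weak-field regime $\sqrt H\ll T$. In the gapped regimes, the calculations of the dissipative pair conductivity known to us use Gaussian, Hartree or large-$M$ approximations [9]. The field-induced gap is supported by large-$M$ calculations and by a duality argument that applies to weakly coupled theories [10].

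In this work, we go beyond these approximations in three ways. We show for $M=1$ that a field removes the pairing divergence at the critical point, with a bound of the correct scaling form. We then replace each term of Eq. (1) by a formula that holds for every $M$ and every interaction strength, Eqs. (13) and (16) below. Finally, we show for $M=1$ that the field can only lower the $T^2$ conductivity, and that it drives it to zero.

We set $\hbar$, $k_B$ and the boson velocity to one, and use the action

$$
S=\int d^2r\,d\tau\Big\{|{\bf D}\psi_a|^2+|\partial_\tau\psi_a|^2+\delta|\psi_a|^2+\frac{U}{2M}\big(|\psi_a|^2\big)^2\Big\}+\eta T\sum_{\omega_m}|\omega_m|\int d^2r\,|\psi_a({\bf r},\omega_m)|^2 ,\tag{2}
$$

where $a=1,\dots,M$ is summed, ${\bf D}=\nabla-ie^*{\bf A}$ and $e^*=2e$. As in Ref. [4], the field is scaled so that $-{\bf D}^2$ has eigenvalues $H(n+\frac12)$, and conductivities are quoted per component. The magnetic length is $\ell=\sqrt{2/H}$.

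The last term of Eq. (2) is generated by independent oscillators at each point, coupled through $-\int d^2r\,(\psi^\dagger b+b^\dagger\psi)$. The free bath field obeys

$$
\langle b({\bf r},t)\,b^\dagger(0,0)\rangle=\delta({\bf r})\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,e^{-i\omega t}\,2\eta\omega\,[1+N(\omega)],\tag{3}
$$

where $N$ is the Bose function. In the opposite ordering, $N$ replaces $1+N$.

We consider homogeneous states throughout. Magnetic translations and rotations then make the exact propagator diagonal in the Landau index [11]. It has the form $e^{i\Phi({\bf r},{\bf r}')}g({\bf r}-{\bf r}',\tau)$, with $\Phi$ the straight-line gauge phase and

$$
g({\bf r},\tau)=\frac{1}{2\pi\ell^2}\sum_{n\ge0}G_n(\tau)\,L_n(w)\,e^{-w/2},\qquad w=\frac{r^2}{2\ell^2}.\tag{4}
$$

Each $G_n(\tau)$ is the autocorrelation of the operator that removes a pair from one orbital of level $n$. Hence $G_n(\tau)\ge0$ by the spectral representation. We write $\chi_n(\omega)$ for the corresponding retarded function. The static susceptibilities at $T=0$ are $\chi_n=\int d\tau\,G_n$ and $\chi({\bf r})=\int d\tau\,g$.

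We first examine the correlations themselves. Let $\|\cdot\|$ be the $L^2$ norm in ${\bf r}$. Orthonormality of the Laguerre polynomials and positivity of $G_n$ give

$$
\|g(\cdot,\tau)\|^2=\frac{\sum_nG_n^2}{2\pi\ell^2}\le\frac{(\sum_nG_n)^2}{2\pi\ell^2}=2\pi\ell^2\,g(0,\tau)^2 .\tag{5}
$$

Thus the coherence area never exceeds the area of one flux quantum. This restriction is kinematic, in the spirit of Sewell's argument [12], and it says nothing about decay in time.

For $M=1$, the missing information comes from the inequality of Ginibre and of Messager, Miracle-Solé and Pfister [13],

$$
|g({\bf r},\tau)|\le g^{(0)}({\bf r},\tau).\tag{6}
$$

Here $g^{(0)}$ is the zero-field propagator at the same $\eta$ and at any $\delta'\le\delta$. We recall the proof, since amplitude fluctuations and the bath must be included.

Put Eq. (2) on a space-time lattice, with $\psi_x=\rho_xe^{i\theta_x}$ and $\theta_{xy}=\theta_x-\theta_y$. The weight is $\exp\sum K_{xy}\rho_x\rho_y\cos(\theta_{xy}-A_{xy})$ times single-site factors. All $K_{xy}$ are nonnegative, including the $1/\tau^2$ couplings from the bath. Take an independent primed copy with zero field and parameter $\delta'$, and set $\theta=\varphi+\tilde\varphi$, $\theta'=\varphi-\tilde\varphi$. For any phase $\alpha$,

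$$
\rho'_x\rho'_y\cos\theta'_{xy}\pm\rho_x\rho_y\cos(\theta_{xy}-\alpha)=R_\pm\,c(\varphi)c(\tilde\varphi)+R_\mp\,s(\varphi)s(\tilde\varphi),\tag{7}
$$

where $c(\varphi)=\cos(\varphi_{xy}-\alpha/2)$, $s(\varphi)=\sin(\varphi_{xy}-\alpha/2)$ and $R_\pm=\rho'_x\rho'_y\pm\rho_x\rho_y$. The upper sign, with $\alpha=A_{xy}$, gives the exponent of the product weight. The lower sign gives the difference of the two correlators.

Both $R_\pm$ are polynomials in the variables $\rho'\pm\rho$ with positive coefficients. The single-site factor is symmetric in $\rho$ and $\rho'$, apart from $\exp[(\delta-\delta')(\rho'-\rho)(\rho'+\rho)/2]$. Now expand the exponentials. Each term is the square of an angular integral, multiplied by moments of $(\rho'-\rho)^j(\rho'+\rho)^k$ in a symmetric measure. These moments vanish for odd $j$ and are positive for even $j$. The difference of correlators is therefore nonnegative for every $\alpha$. This proves Eq. (6) on each lattice, and hence in the scaling limit.

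Combining Eqs. (5) and (6) with the triangle inequality, we obtain

$$
\|\chi\|\le\int_{-\infty}^{\infty}d\tau\,\min\Big\{\|g^{(0)}(\cdot,\tau)\|,\ \sqrt{2\pi}\,\ell\,g^{(0)}(0,\tau)\Big\}.\tag{8}
$$

For $\eta=0$ and any $\Delta\ge0$, we may take $g^{(0)}$ to be the critical propagator, normalized as $(r^2+\tau^2)^{-(1+\eta_\psi)/2}$. The anomalous dimension of the XY critical point is $\eta_\psi=0.03818(4)$ [14]. The two entries in Eq. (8) are then $\sqrt{\pi/\eta_\psi}\,|\tau|^{-\eta_\psi}$ and $\sqrt{2\pi}\,\ell\,|\tau|^{-1-\eta_\psi}$, and they cross at $|\tau|=\ell\sqrt{2\eta_\psi}$. Integrating, and using $\sum_n\chi_n^2=2\pi\ell^2\|\chi\|^2$, we find

$$
\Big(\sum_n\chi_n^2\Big)^{1/2}\le\frac{4\pi\,(2\eta_\psi)^{-\eta_\psi/2}}{\eta_\psi(1-\eta_\psi)}\left(\frac2H\right)^{1-\eta_\psi/2}.\tag{9}
$$

The $\chi_n$ are the eigenvalues of the pair susceptibility, which diverges at $H=\Delta=0$. Equation (9) shows that any field removes this divergence in the strongly coupled theory. The power of $H$ is the one required by scaling, so the universal amplitudes $\chi_nH^{1-\eta_\psi/2}$ are finite. The time integral converges only because $\eta_\psi>0$.

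We turn to the conductivity, for arbitrary $M$, $U$ and $\eta$. By an insulator we mean a state with a finite correlation length whose only low-energy excitations are those of the bath. The QD and MA regimes of Ref. [4] are states of this kind. We follow the logic of local Fermi-liquid theory [15] and treat the slow bath modes as the low-energy degrees of freedom.

Choose a frequency $\lambda$ much larger than $\omega$ and $T$, but much smaller than the intrinsic scales of the insulator. Integrate out $\psi$ and all bath modes above $\lambda$. Because $b$ couples linearly to $\psi$, the induced action for the slow field is exactly the generating functional of the connected correlators of $\psi$. The modes integrated out are gapped, so these correlators can be expanded in time derivatives.

By Eq. (3), $b$ has scaling dimension one in time. Charge conservation allows only terms with equal numbers of $b$ and $b^\dagger$. A term with $2k$ fields and $j$ time derivatives gives a current correlator decaying as $\tau^{-2(2k+j)}$, and hence a conductivity of order $T^{2(2k+j)-2}$. Terms with no $b$ field are purely reactive.

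The leading term therefore has $k=1$ and $j=0$, and its kernel is the static susceptibility. The removal of the slow modes, and their contractions in higher terms, change this kernel by amounts that vanish with $\lambda$. Letting $\lambda\to0$ after $\omega,T\to0$ leaves

$$
{\cal H}_{\rm eff}=-\int d^2r\,d^2r'\,\chi({\bf r}-{\bf r}')\,e^{i\Phi({\bf r},{\bf r}')+ie^*{\bf a}(t)\cdot({\bf r}-{\bf r}')}\,b_a^\dagger({\bf r})\,b_a({\bf r}'),\tag{10}
$$

where ${\bf a}(t)$ is the uniform vector potential of the probe.

The dependence on ${\bf a}$ is fixed by gauge invariance. A constant ${\bf a}$ is removed from Eq. (2) by $\psi\to e^{ie^*{\bf a}\cdot{\bf r}}\psi$, which moves the phase onto $b$. Terms containing $\partial_t{\bf a}$ cost a further power of frequency. All self-energy and vertex corrections are thus contained in $\chi$.

Equation (10) transfers a pair between baths a distance ${\bf r}$ apart, as in inelastic cotunneling [16]. Multiple transfers are of higher order in $\omega$ and $T$. For an energy gain $V$, the golden rule and Eq. (3) give the forward rate minus the backward rate as

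$$
\Gamma({\bf r},V)=\chi({\bf r})^2\int\frac{d\epsilon}{2\pi}\,4\eta^2\epsilon(\epsilon+V)\,[N(\epsilon)-N(\epsilon+V)]=\frac{\eta^2}{3\pi}\chi({\bf r})^2\,V(V^2+4\pi^2T^2).\tag{11}
$$

For ${\bf a}=a_0\hat{\bf x}\cos\omega t$, the power absorbed per unit area is $\omega\int d^2r\,(e^*a_0x/2)^2\,\Gamma({\bf r},\omega)$. We equate this to $\frac12\omega^2a_0^2\,{\rm Re}\,\sigma$. The result involves only

$$
X=\int d^2r\,r^2\chi({\bf r})^2=\frac1\pi\sum_{n\ge0}(n+1)(\chi_n-\chi_{n+1})^2,\tag{12}
$$

where the second form follows from $wL_n=(2n+1)L_n-(n+1)L_{n+1}-nL_{n-1}$. To leading order in $\omega$ and $T$, we arrive at

$$
{\rm Re}\,\sigma(\omega,T)=\sigma_Q\,\frac{\eta^2X}{6}\,\big(\omega^2+4\pi^2T^2\big).\tag{13}
$$

This is our main result. It expresses the conductivity of the interacting insulator through a static, zero-temperature quantity. The collisionless and dc limits differ only by the replacement $\omega\to2\pi T$.

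The large-$M$ results provide a check. At $H=0$, the susceptibility $1/(k^2+\Delta^2)$ gives $X=1/(6\pi\Delta^4)$ and $\sigma=\pi\sigma_Q\eta^2T^2/9\Delta^4$, as in Ref. [4]. In a field, if $\chi_n=Z/[H(n+a)]$, partial fractions give

$$
\pi X=\frac{Z^2}{H^2}J(a),\qquad J(a)=2+(1-2a)\,\zeta(2,a),\tag{14}
$$

with $\zeta$ the Hurwitz function. For $Z=1$ and $a={\cal A}^2$, this reproduces the second term of Eq. (1), with $\eta$ in place of $\tilde\eta$.

The activated term, and the role of collisions, follow from momentum balance. We use the guiding-center method of Kubo, Miyake and Hashitsume [17]. Let ${\bf P}$ be the kinetic momentum of the pairs and $e^*{\bf I}$ their total current. The quartic interaction is translationally invariant, so it drops out of the equation of motion,

$$
\dot P_i=\ell^{-2}\epsilon_{ij}I_j+F_i,\qquad F_i=-\int d^2r\,\big[(D_i\psi_a)^\dagger b_a+{\rm h.c.}\big].\tag{15}
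$$

Let ${\cal S}$ denote a power spectrum per unit area. The triangle inequality gives $|\ell^{-2}{\cal S}_I^{1/2}-{\cal S}_F^{1/2}|\le|\omega|\,{\cal S}_P^{1/2}$. The right side vanishes as $\omega\to0$, since ${\cal S}_P(0)$ measures the thermal conductivity, which is finite in a field [7,8]. The Kubo formula then becomes $\sigma=e^{*2}\ell^4{\cal S}_F(0)/2TM$.

To first order in $\eta$, the force correlator factorizes into Eq. (3) and the exact local correlator of $D_y\psi$. Level $n$ has degeneracy $1/2\pi\ell^2$ per unit area, and in it $-D_y^2$ has mean value $(n+\frac12)/\ell^2$. The spectral density of $D_y\psi$ is therefore $\varrho(\omega)=\sum_n(n+\frac12)\,{\rm Im}\,\chi_n(\omega)/2\pi\ell^4$. The two terms of $F_y$ contribute equally, and ${\cal S}_F(0)=(4M\eta/\pi)\int d\omega\,\omega N(1+N)\varrho$. Hence

$$
\sigma=\sigma_Q\,\frac{\eta}{4\pi T}\sum_{n\ge0}(2n+1)\int_{-\infty}^{\infty}d\omega\,\frac{\omega\,{\rm Im}\,\chi_n(\omega)}{\sinh^2(\omega/2T)},\tag{16}
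$$

where $\chi_n(\omega)$ is evaluated at temperature $T$ and $\eta=0$.

Equation (16) holds for all $M$, $T$, $\Delta$ and $H>0$, including quantizing fields, and it does not assume that quasiparticles exist. Collisions enter only by redistributing spectral weight, so $1/\tau$ must not be added to $\eta$. At $\eta=0$ the dc conductivity vanishes in any field, in agreement with hydrodynamics [8].

We now apply Eqs. (13) and (16) to three limiting cases.

1) In the QD regime, take $T\ll\Delta$ and $H^2\ll\Delta^3T$. Lorentz invariance places the quasiparticle poles at $\epsilon_n\simeq\Delta+H(n+\frac12)/2\Delta$, with $\chi_n\simeq Z/(\epsilon_n^2-\omega^2)$ and $Z$ the exact zero-field residue. Summing over $n$ in Eq. (16) gives

$$
\sigma=\sigma_Q\,\frac{Z\eta}{T}\,e^{-\Delta/T}\,\frac{\cosh y}{2\sinh^2y},\qquad y=\frac{H}{4\Delta T}.\tag{17}
$$

This decreases monotonically with $H$. It falls below $\sigma_Q$ once $H$ exceeds a value of order $\Delta\sqrt{Z\eta T}\,e^{-\Delta/2T}$. The Bose metal is thus restricted to exponentially small fields, rather than to the whole range $\sqrt H\ll\Delta$.

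2) In the MA regime with weak damping, scale invariance gives $m={\cal A}\sqrt H$, $Z\propto H^{\eta_\psi/2}$ and $\chi_n\propto H^{-1+\eta_\psi/2}$. We take the lowest excitation to be the $n=0$ quasiparticle, as it is at large $M$. Its pole contributes $\sigma_QZ(\eta/T)e^{-m/T}$ to Eq. (16). Together with Eq. (13), this gives

$$
\frac{\sigma}{\sigma_Q}=c_1\frac{\eta H^{\eta_\psi/2}}{T}e^{-{\cal A}\sqrt H/T}+c_2\frac{\eta^2T^2}{H^{2-\eta_\psi}},\tag{18}
$$

where $c_1$ and $c_2$ depend only on $M$ once $\psi$ is normalized. For $M=1$, the exponent $2-\eta_\psi$ equals $1.962$.

At $M=\infty$, Hermite's formula turns the gap equation of Ref. [4] into $\zeta(\frac12,{\cal A}^2)=0$, a condition known from monopole operators of large charge [18]. Its root is ${\cal A}^2=0.3027$, so ${\cal A}=0.550$, and Eq. (14) gives $J=6.75$. These values replace the $0.419$ and $23.9$ quoted in Ref. [4]. Indeed, the equation given there sets ${\cal A}$ equal to $1/(4{\cal A})$ plus a positive integral, which requires ${\cal A}>\frac12$.

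3) In the MA regime with strong damping, take $H\ll\eta^2$ and tune $\delta$ to the critical point of the damped theory. The dynamical exponent is then two, and $u=U/M$ is marginally irrelevant [19]. The $\chi_n$ can therefore be calculated in a controlled way for any $M$.

The bubble $\int d^2k\,d\omega\,(2\pi)^{-3}(\eta|\omega|+k^2)^{-2}$ equals $L/4\pi^2\eta$, with $L=\ln(\eta^2/H)$. The running coupling at the scale of the field is thus $u\simeq4\pi^2\eta/[(M+4)L]$. In the tadpole, a level with eigenvalue $E$ contributes $-(\ln E)/\pi\eta$ plus a constant, with degeneracy $H/4\pi$. Stirling's formula gives $\sum_{n<n_0}\ln(n+\frac12)-\int_0^{n_0}dn\,\ln n\to\frac12\ln2$. The field therefore shifts each eigenvalue by $-(M+1)uH\ln2/8\pi^2\eta$.

It follows that $\chi_n=Z_H/[H(n+a)]$, with $a=\frac12-(M+1)\ln2/[2(M+4)L]$. Here $Z_H$ is $k^2$ times the zero-field critical susceptibility at $k^2=H$, and it absorbs the wave-function renormalization. Equations (13) and (14) give

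$$
\sigma=\frac{4\pi}{3}\sigma_Q\left(\frac{Z_H\eta T}{H}\right)^2\left[1+\frac{\pi^2\ln2}{4}\,\frac{M+1}{M+4}\,\frac1L+\dots\right].\tag{19}
$$

The leading amplitude is the Gaussian one for every $M$. For $M=1$, the bracket equals $1+0.684/L$.

We can now address saturation directly for $M=1$, at any coupling. Let the zero-field system be an insulator, with static susceptibility $\chi^{(0)}({\bf r})$. Equation (6) gives $|\chi({\bf r})|\le\chi^{(0)}({\bf r})$. Hence, for every radius $R$,

$$
X(H)\le X(0),\qquad X(H)\le R^2\|\chi\|^2+\int_{r>R}d^2r\,r^2\chi^{(0)}({\bf r})^2 .\tag{20}
$$

By Eq. (13), the first inequality means that the low-temperature magnetoconductance cannot be positive.

For the second, note that the integrand of Eq. (8) is integrable. It grows at most as $|\tau|^{-\eta_\psi}$ at short times and decays as $\tau^{-2}$ at long times. It also decreases to zero pointwise as $\ell\to0$, so $\|\chi\|\to0$. Letting $H\to\infty$ and then $R\to\infty$ shows that $X(H)\to0$.

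For weak damping we also obtain a rate. With $\xi=1/\Delta$, we have $X(0)\propto\xi^{4-2\eta_\psi}$, and $\chi^{(0)}\lesssim\xi^{-\eta_\psi}e^{-r/\xi}$ for $r>\xi$. Equation (9) gives $\|\chi\|^2\lesssim\ell^{2-2\eta_\psi}$. Choosing $R=2\xi\ln(\xi/\ell)$ in Eq. (20), we find for $H\gg\Delta^2$ that

$$
\lim_{T\to0}\frac{\sigma(H,T)}{\sigma(0,T)}\le C\left(\frac{\Delta^2}{H}\right)^{1-\eta_\psi}\ln^2\frac{H}{\Delta^2},\tag{21}
$$

with $C$ a constant. The decrease that Ref. [4] found at $M=\infty$ therefore holds for the physical order parameter, in either order of the limits $\omega\to0$ and $T\to0$.

The inputs to these results differ. Equation (9) uses only the existence of the homogeneous scaling limit and $\eta_\psi>0$, and Eq. (16) uses weak damping. Equation (13) and its consequences presuppose that the bath supplies the only low-energy excitations. This holds in the controlled limits of large $M$, of $\sqrt H\ll\Delta$, and of strong damping. For $M=1$ in the weakly damped MA regime it remains an assumption, because Eq. (9) excludes a divergent susceptibility but does not prove a spectral gap. We have not calculated ${\cal A}$, $c_1$ or $c_2$ at finite $M$. We have also omitted lattice frustration and disorder, which would add their own forces to Eq. (15). Within these limits, the insulator described by Eq. (2) has no metallic plateau at any fixed field, and the plateaus seen in films [3] call for an ingredient that this action lacks.

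&nbsp;

[1] A. F. Hebard and M. A. Paalanen, Phys. Rev. Lett. **65**, 927 (1990).

[2] M. P. A. Fisher, Phys. Rev. Lett. **65**, 923 (1990).

[3] N. Mason and A. Kapitulnik, Phys. Rev. Lett. **82**, 5341 (1999); A. Kapitulnik, S. A. Kivelson, and B. Spivak, Rev. Mod. Phys. **91**, 011002 (2019).

[4] D. Dalidovich and P. Phillips, arXiv:cond-mat/0103433.

[5] K. Kim and P. B. Weichman, Phys. Rev. B **43**, 13583 (1991).

[6] D. Dalidovich and P. Phillips, arXiv:cond-mat/0005119.

[7] M. J. Bhaseen, A. G. Green, and S. L. Sondhi, arXiv:cond-mat/0610687.

[8] S. A. Hartnoll, P. K. Kovtun, M. Müller, and S. Sachdev, arXiv:0706.3215; A. Lucas and S. Sachdev, arXiv:1502.04704.

[9] V. M. Galitski and A. I. Larkin, Phys. Rev. B **63**, 174506 (2001); N. Shah and A. Lopatin, arXiv:0705.1890; D. Podolsky, A. Vishwanath, J. Moore, and S. Sachdev, arXiv:cond-mat/0510597.

[10] R. Boyack, L. Delacrétaz, É. Dupuis, and W. Witczak-Krempa, arXiv:2312.12546.

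[11] See, e.g., M. Hongo and K. Nishimura, arXiv:2606.03082.

[12] G. L. Sewell, J. Stat. Phys. **61**, 415 (1990).

[13] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); A. Messager, S. Miracle-Solé, and C. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[14] S. M. Chester *et al.*, J. High Energy Phys. 06 (2020) 142.

[15] P. Nozières, J. Low Temp. Phys. **17**, 31 (1974); H. Shiba, Prog. Theor. Phys. **54**, 967 (1975).

[16] D. V. Averin and Yu. V. Nazarov, Phys. Rev. Lett. **65**, 2446 (1990).

[17] R. Kubo, S. J. Miyake, and N. Hashitsume, Solid State Phys. **17**, 269 (1965).

[18] A. de la Fuente, J. High Energy Phys. 08 (2018) 041.

[19] A. J. Millis, Phys. Rev. B **48**, 7183 (1993).
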